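\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large Exact correspondence between Dirac states inside\\[3mm]
extremal black holes and the levels of a shell model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A duality between extremal black holes and stable nuclei has been proposed because the effective potentials of a Dirac particle in the two systems look alike. We solve the underlying bound-state problem inside a five-dimensional anti-de Sitter Reissner--Nordstr{\o}m black hole. The known wall condition at the horizon does not suffice for binding. The bound states are in one-to-one correspondence with the levels, in an explicit window, of a Dirac Hamiltonian with a finite scalar well. We prove that they exist and locate them by a closed formula whose error is uniformly bounded. Under the bag boundary condition their total number ${\cal A}$ is finite, and the radius of a large hole obeys the liquid drop law $r_*\simeq R_0{\cal A}^{1/3}$.
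\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Maldacena}, \cite{Gubser}, \cite{Witten} relates gravitation in five-dimensional anti-de Sitter space (AdS${}_5$) to strongly coupled matter in four dimensions. Kosyakov, Popov, and Vronski{\u\i} suggested \cite{KPV18} that it pairs an extremal black hole with a stable heavy nucleus. They found that the effective potential of a Dirac particle inside a charged black hole has an infinite wall at the horizon if the hole is extremal and a certain inequality holds. This potential then resembles that of a quark in their model of the nucleus \cite{KPV15}, \cite{KPV16}. The near-horizon argument was extended to rotating holes in \cite{KPV23}, and the programme is reviewed in \cite{KPV26}.

Is the particle actually bound? The wall is a property of the equation near one end of the interval, whereas a bound state must satisfy conditions at both ends.

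The question has also been studied for asymptotically flat holes in four dimensions. Dokuchaev and Eroshenko \cite{DE} showed that a normalizable interior solution requires extremality, one special energy, and a horizon exponent above $\frac12$. They imposed no condition at the singularity. Kiessling, Tahvildar-Zadeh, and Toprak \cite{KTT} proved that a minimally coupled particle needs such a condition. They also proved that the Hamiltonian has at most one eigenvalue, but left its existence open. The necessary conditions derived below are the AdS${}_5$ versions of these results. Our contribution is the solution of the global problem.

Let $L$ be the AdS radius, and let $Q$ and $r_*$ be the charge and radius of the extremal hole. The particle has mass $m>0$, charge $e$, and angular number $\kappa$. Put
\begin{equation}
\ell^2=L^2+2r_*^2\,,\qquad b^2=1+\frac{r_*^2}{\ell^2}\,,\qquad
\nu^2=\frac{\kappa^2+r_*^2\left(m^2-e^2/b^2\right)}{4\left(1+3r_*^2/L^2\right)}\,.
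\label{nu}
\end{equation}
In this notation the inequality of \cite{KPV18} reads $\nu^2\ge\frac14$. We establish three results.

First, the particle is bound if and only if the hole is extremal, $\nu^2>\frac14$, and $-e$ is an eigenvalue of an explicit Hamiltonian of shell-model type. The two problems have the same radial wave functions. For each $\kappa$ and each fixed boundary condition, only finitely many charges are bound.

Second, every extremal hole does bind sufficiently heavy particles. Impose the bag boundary condition, and number the binding charges of either sign by $n=1,2,\ldots$ in order of increasing $|e|$. Then, for all $m$, $L$, $r_*$, and $\kappa$,
\begin{equation}
\frac{mL}{2}-\frac{|e_n|L}{2b^2}-\nu(e_n)=n-\gamma_n\,,\qquad 0\le\gamma_n<\frac52\,.
\label{main}
\end{equation}

Third, under the same boundary condition the total number ${\cal A}$ of bound states, summed over all charges, is finite. At fixed $mL\ge17$ and $r_*/L\to\infty$,
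\begin{equation}
r_*=R_0\,{\cal A}^{1/3}\left[1+o(1)\right],
\label{drop}
\end{equation}
and we give explicit bounds on $R_0^{-3}$.

Section~\ref{nuclei} specifies what is to be compared on the nuclear side. Section~\ref{holes} derives the criterion for binding and the correspondence. Sections~\ref{levels} and \ref{nodes} prove Eq.~(\ref{main}), and Sec.~\ref{size} proves existence and Eq.~(\ref{drop}). Section~\ref{discussion} relates the results to earlier work, and Sec.~\ref{conclusion} sums them up.

\section{Nuclei and the radial Dirac equation}
\label{nuclei}

The radial amplitudes of a fermion of energy $\varepsilon$ in a central mean field satisfy
\begin{equation}
\frac{df}{d\rho}+wf=(\varepsilon-U_V+m+U_S)\,g\,,\qquad
\frac{dg}{d\rho}-wg=-(\varepsilon-U_V-m-U_S)\,f\,,
\label{nuclear}
\end{equation}
with norm $\int(|f|^2+|g|^2)\,d\rho$. Here $U_V$ and $U_S$ are the vector and scalar potentials. The term $w$ is $\kappa/\rho$ plus a tensor potential, if there is one.

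The quark model of \cite{KPV16} takes $U_S=-U_V$, with $U_V$ growing without bound. To eliminate $g$ one divides by $\varepsilon+m-2U_V$, and the zero of this factor produces the wall in the effective potential. If $f$ is eliminated instead, the result is
\[
\frac{d^2g}{d\rho^2}=\left[\frac{\kappa(\kappa-1)}{\rho^2}+(\varepsilon-m)(2U_V-\varepsilon-m)\right]g\,,
\]
which is regular at that point. The shape of an effective potential thus depends on which component is kept. For this reason we shall compare the first-order operators and their normalizable eigenfunctions.

In the nuclear shell model the mean field is a well of finite depth which levels off exponentially. We say that an operator of the form (\ref{nuclear}) is of {\it shell-model type} if $U_S$ and $U_V$ behave in this way.

A model of heavy nuclei should also reproduce the law $R=R_0{\cal A}^{1/3}$ relating the radius to the mass number. In \cite{KPV16} and \cite{KPV26} this law is obtained by assuming that the radial quantum number equals the integer part of ${\cal A}^{2/3}$. We shall obtain a law of this form by counting states.

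\section{Dirac particles inside charged static black holes}
\label{holes}

The background is
\begin{equation}
ds^2=h^2dt^2-h^{-2}dr^2-r^2d\Omega_3^2\,,\qquad
h^2=1-\frac{2M}{r^2}+\frac{Q^2}{r^4}+\frac{r^2}{L^2}\,,
\end{equation}
with $A_0=Q/r^2$ and $Q>0$. We work in the static cavity $0<r<r_-$, where $r_-$ is the smallest positive zero of $h^2$, and take $h>0$ there. The angular number runs over $\kappa=\pm\frac32,\pm\frac52,\ldots$, and each value has multiplicity $\kappa^2-\frac14$ \cite{CH}. With $d\xi=dr/h^2$ and $\omega=E-eQ/r^2$, the radial equations of \cite{KPV18} for energy $E$ are
\begin{equation}
\frac{df}{d\xi}+\frac{\kappa h}{r}f=(\omega+mh)\,g\,,\qquad
\frac{dg}{d\xi}-\frac{\kappa h}{r}g=-(\omega-mh)\,f\,.
\label{radial}
\end{equation}
The norm is $\int_0^\infty(|f|^2+|g|^2)\,d\xi$. It suffices to consider real solutions.

Near the singularity $\xi\simeq r^5/5Q^2$, so the coefficients of (\ref{radial}) are $O(\xi^{-3/5})$ and integrable. Every solution therefore has a limit at $r=0$. A self-adjoint radial Hamiltonian is fixed by a condition
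\begin{equation}
f(0)\sin\alpha=g(0)\cos\alpha\,,
\label{bc}
\end{equation}
and no condition is needed at $\xi=\infty$ \cite{Weidmann}. We allow $\alpha$ to depend on $\kappa$, but not on $e$. The choice $\alpha=\pi/4$, or $f(0)=g(0)$, is the {\it bag condition} \cite{MIT}. It results from giving the particle an infinite mass in a small core around the singularity. A {\it bound state} is a nonzero normalizable solution of (\ref{radial}) and (\ref{bc}).

Suppose first that $E\ne eQ/r_-^2$. As $\xi\to\infty$, the function $\omega$ has a nonzero limit, while $h$ and $h/r$ tend to zero. All three are eventually monotonic. The form
\[
{\cal E}=(\omega-mh)f^2+(\omega+mh)g^2-\frac{2\kappa h}{r}fg
\]
is then definite for large $\xi$, and $|{\cal E}|$ is comparable with $f^2+g^2$. By (\ref{radial}), only the derivatives of its coefficients contribute to $d{\cal E}/d\xi$. These are integrable, so $\ln|{\cal E}|$ has a finite limit and the solution is not normalizable.

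Suppose next that $E=eQ/r_-^2$ and that the hole is not extremal. All coefficients of (\ref{radial}) then decay exponentially in $\xi$. Every nonzero solution tends to a nonzero limit, and again there is no bound state.

There remains the extremal hole, $r_-=r_*$, with $E=eQ/r_*^2$. Since $h^2$ has a double zero,
\[
h=\frac{(r_*^2-r^2)\sqrt{r^2+\ell^2}}{Lr^2}\,,\qquad LQ=r_*^2\,\ell\,.
\]
Introduce the variables
\begin{equation}
\zeta=\frac r\ell\,,\qquad z=\sqrt{1+\zeta^2}\,,\qquad Y=b^2-z^2\,,\qquad D=Y\frac{d}{dz}\,,
\end{equation}
and the parameters
\begin{equation}
\mu=mL\,,\qquad\eta=eL\,,\qquad k=\frac{\kappa L}{\ell}\,,\qquad s=b^2-1\,.
\end{equation}
The cavity is the interval $1<z<b$, and $0<s<\frac12$. One finds $\omega/h=-e/z$ and $rh\,d/dr=(\ell/L)D$. Hence (\ref{radial}) becomes
\begin{equation}
Df=-kf+Ag\,,\quad Dg=kg+Bf\,,\qquad
A=\zeta\left(\mu-\frac\eta z\right),\quad B=\zeta\left(\mu+\frac\eta z\right).
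\label{system}
\end{equation}

The horizon $z=b$ is a regular singular point with exponents $\pm\nu$, where
\begin{equation}
4b^2\nu^2=k^2+s\left(\mu^2-\eta^2/b^2\right),
\label{nu2}
\end{equation}
in agreement with (\ref{nu}). The measure $d\xi$ behaves there as $(b-z)^{-2}dz$. If $\nu^2\le0$, no nonzero solution tends to zero, so none is normalizable. If $\nu>0$, then up to a factor there is one {\it decaying solution}, of order $(b-z)^\nu$, and all others grow. The decaying solution is normalizable exactly when $\nu>\frac12$.

Now define $\rho\in(0,\infty)$ by $d\rho=dr/(zh)$. Equations (\ref{system}) take the form
\begin{equation}
{\cal K}_\kappa\begin{pmatrix}f\\ g\end{pmatrix}=-e\begin{pmatrix}f\\ g\end{pmatrix},\qquad
{\cal K}_\kappa=\begin{pmatrix}mz&-\dfrac{d}{d\rho}+\dfrac{\kappa z}{r}\\[3mm]
\dfrac{d}{d\rho}+\dfrac{\kappa z}{r}&-mz\end{pmatrix}.
\label{K}
\end{equation}
This is the nuclear system (\ref{nuclear}) with
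\[
\varepsilon=-e\,,\qquad U_V=0\,,\qquad m+U_S=mz\,,\qquad w=\kappa z/r\,.
\]
The operator ${\cal K}_\kappa$ does not contain $e$. Near the horizon $d\rho$ behaves as $(b-z)^{-1}dz$, so the effective mass rises from $m$ to $mb$ and approaches its limit exponentially in $\rho$. Thus ${\cal K}_\kappa$ is of shell-model type, with a scalar well of depth $m(b-1)$. Its term $w$ is the centrifugal term of the space $d\rho^2+(r/z)^2d\Omega_3^2$.

At the origin $w=O(\rho^{-1/3})$, so the same condition (\ref{bc}) makes ${\cal K}_\kappa$ self-adjoint. For $\nu>0$, the decaying solution is the only one that is square integrable in $\rho$. We have arrived at the correspondence.

\smallskip
{\it A Dirac particle has a bound state in the channel $\kappa$ if and only if the hole is extremal and $-e$ is an eigenvalue of ${\cal K}_\kappa$ in the window $\nu^2>\frac14$, that is,
\begin{equation}
e^2<b^2\left(m^2+\frac{\kappa^2-1}{r_*^2}-\frac{3}{L^2}\right).
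\label{window}
\end{equation}
The state has energy $eQ/r_*^2$, and its radial wave function is the corresponding eigenfunction of ${\cal K}_\kappa$.}
\smallskip

This criterion also decides whether the particle stays in the interior of the cavity. We use the following theorem \cite{Weidmann}, applied in four dimensions in \cite{KTT}. If the potential matrix of a Dirac system has bounded variation near infinity and tends to $E_0$ times the unit matrix, then the spectrum away from $E_0$ is purely absolutely continuous. Here $E_0=eQ/r_-^2$. A state orthogonal to the bound states therefore tends weakly to zero as $t\to\infty$. By local compactness of the resolvent, its probability in any region $r\le r_1<r_-$ tends to zero as well.

\section{Levels of the extremal black hole}
\label{levels}

The exponent $\nu$ is positive for $|\eta|<\eta_c$, where $\eta_c=b\sqrt{\mu^2+k^2/s}$. We call such an $\eta$ a {\it level} if the decaying solution satisfies (\ref{bc}). Interchanging $f$ and $g$ maps $(k,\eta,\alpha)$ to $(-k,-\eta,\frac\pi2-\alpha)$ and preserves the bag condition. We may therefore take $\eta\ge0$.

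Write the decaying solution in Pr\"ufer form, $f=a\cos\theta$, $g=a\sin\theta$. Define $T(z)>0$ and $\chi(z)$ by $\mu\zeta=T\cos\chi$ and $k=T\sin\chi$, with $|\chi|<\frac\pi2$. Then
\begin{equation}
D\theta=\frac{\eta\zeta}{z}+T\cos(2\theta-\chi)\,,\qquad D\ln a=T\sin(2\theta-\chi)\,.
\label{prufer}
\end{equation}
At the horizon $D\theta=0$ and $D\ln a<0$. We fix the branch of $\theta$ by
\begin{equation}
\theta(b)=\left[\frac\chi2-\frac\pi4-\frac12\arcsin\frac{\eta\zeta}{zT}\right]_{z=b}\in\left(-\frac{3\pi}4,\,0\right).
\label{thetab}
\end{equation}
The levels are the solutions of $\theta(1)\in\alpha+\pi{\mathbb Z}$.

The Frobenius series for the larger exponent depends analytically on the parameters, and hence so does $\theta(1)$. Equations (\ref{prufer}) give $D(a^2\partial_\eta\theta)=a^2\zeta/z$, and $a^2\partial_\eta\theta$ vanishes at the horizon. It follows that $\theta(1)$ decreases strictly with $\eta$.

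Let $Z$ be the number of zeros of $g$ in $(1,b)$. At each of them $D\theta=B>0$. On moving inward, $\theta$ can thus cross a multiple of $\pi$ only downward, and
\begin{equation}
-(Z+1)\pi\le\theta(1)<-Z\pi\,.
\label{Ztheta}
\end{equation}
For $\eta=0$ we have $\theta(b)>-\frac\pi2$, and $D\theta<0$ at $\theta=-\frac\pi2$, so $-\frac\pi2\le\theta(1)<0$. Under the bag condition, zero is therefore not a level, and the $n$th positive level has $\theta(1)=\frac\pi4-n\pi$. For arbitrary $\alpha$, the $n$th positive level has $-(n+\frac12)\pi\le\theta(1)<-(n-1)\pi$. Consequently, at the $n$th level,
\begin{equation}
Z=n-1\quad\mbox{(bag condition)}\,,\qquad Z\in\{n-1,\,n\}\quad\mbox{(any }\alpha)\,.
\label{Zn}
\end{equation}

We next find the bottom of the spectrum. Let $\eta_0$ be the minimum of $zT/\zeta$ on $(1,b]$, attained at $z_0$. Since $(zT/\zeta)^2=\mu^2+k^2+\mu^2\zeta^2+k^2/\zeta^2$, we have $\eta_0=\mu+|k|$ if $|k|<\mu s$, and $\eta_0=\eta_c$ otherwise. Put $\chi_0=\chi(z_0)$ and $\theta_0=\frac12(\chi_0-\pi)$. On the line $\theta=\theta_0$,
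\[
D\theta=\frac\zeta z\left[\eta-\Gamma(z)\right],\qquad
\Gamma=\mu z\cos\chi_0+\frac z\zeta\,k\sin\chi_0=\frac{zT}{\zeta}\cos(\chi-\chi_0)\,.
\]
The first expression for $\Gamma$ shows that it is convex. The second shows that it is tangent to $zT/\zeta$ at $z_0$. Hence $\Gamma\ge\eta_0$ on $(1,b]$, and for $\eta<\eta_0$ we have $D\theta<0$ along the whole line.

At $z=b$, the right side of the first equation (\ref{prufer}) is negative, modulo $\pi$, on an interval with centre $\frac12[\chi(b)-\pi]$ and upper end $\theta(b)$. The value $\theta_0$ lies within $\frac\pi4$ of this centre, so $\theta(b)>\theta_0$. On moving inward, $\theta$ cannot cross the line. Therefore
\begin{equation}
-\frac{3\pi}{4}<\theta_0\le\theta(1)<0\qquad(0\le\eta\le\eta_0\,,\ \eta<\eta_c)\,,
\label{gap}
\end{equation}
where the case $\eta=\eta_0$ follows by continuity. This range of $\eta$ contains no level under the bag condition, and at most one for any $\alpha$.

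\smallskip
{\it Under the bag condition a particle can be bound only if}
\begin{equation}
|\kappa|<\frac{mr_*^2}{\ell}\qquad\mbox{\it and}\qquad|e|>m+\frac{|\kappa|}{\ell}\,.
\label{necessary}
\end{equation}

\section{Counting the nodes}
\label{nodes}

It remains to determine $Z$ in the range
\begin{equation}
|k|<\mu s\,,\qquad\mu+|k|<\eta<\eta_c\,,
\label{range}
\end{equation}
where $\eta_c<\mu b^2$. Put
\begin{equation}
W=\mu z-\frac\eta z\,,\qquad c=\eta-\mu\,,\qquad N=\frac\mu2-\frac{\eta}{2b^2}-\nu\,.
\end{equation}
Then $c>|k|$, $W(b)>0$, and
\begin{equation}
k^2+AB=k^2+W^2-c^2=4b^2\nu^2-Y\left(\mu^2-\frac{\eta^2}{b^2z^2}\right).
\label{AB}
\end{equation}
At $z=b$ this gives $2b\nu<W(b)$, which means $N>0$. Our aim is to prove
\begin{equation}
N-1\le Z<N+\frac32\,.
\label{ZN}
\end{equation}
We do so by enclosing (\ref{system}) between exactly solvable problems.

The function $y=g/\sqrt B$ satisfies
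\begin{equation}
D^2y=Uy\,,\qquad U=k^2+AB+\Phi\,,\qquad\Phi=\beta^2-D\beta-2k\beta\,,
\label{U}
\end{equation}
where $\beta=DB/2B>0$. We need two standard facts about equations of this form.

The first is Sturm's comparison theorem \cite{Weidmann}. If $U_1\le U_2$ and both tend to $4b^2\nu^2>0$ at the horizon, then the decaying solution for $U_1$ has at least as many zeros in $(1,b)$ as that for $U_2$. The horizon acts as a common zero, because the Wronskian of the two solutions vanishes there.

The second concerns the P\"oschl--Teller potential \cite{PT}, \cite{CKS}. For $j\ge\frac12$ and $p>-1$, consider the operator
\[
-\frac{d^2}{d\sigma^2}+\frac{j(j-1)}{\sinh^2\sigma}-\frac{p(p+1)}{\cosh^2\sigma}
\]
on the half-line, with behaviour $\sigma^j$ at the origin. Its negative eigenvalues are $-(p-j-2i)^2$, for integers $0\le i<\frac12(p-j)$. The substitution $z=b\tanh\sigma$ turns its eigenvalue equation at energy $-4\nu^2$ into $D^2y=U_{p,j}\,y$, where
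\begin{equation}
U_{p,j}=4b^2\nu^2-Y\left[p(p+1)-\frac{b^2j(j-1)}{z^2}\right].
\label{PT}
\end{equation}
By the oscillation theorem, the decaying solution for $U_{p,j}$ has as many zeros in $(0,b)$ as there are integers $i$ with $0\le i<\frac12(p-j)-\nu$.

\medskip
{\it An auxiliary system.} Let $\tilde k$ and $\tilde c$ be constants with $\tilde c\ge c$ and $\tilde c^2-\tilde k^2=c^2-k^2$. On $0<z<b$ take the decaying solution of
\begin{equation}
DF=-\tilde kF+(W-\tilde c)\,G\,,\qquad DG=\tilde kG+(W+\tilde c)\,F\,,
\label{aux}
\end{equation}
and let $\tilde Z$ be the number of zeros of $G$ in $(1,b)$. Since $W+c=(z-1)(\mu+\eta/z)$, we have $W+\tilde c>0$ on $(1,b)$. There the function $G/\sqrt{W+\tilde c}$ satisfies (\ref{U}) with $\Phi$ replaced by
\begin{equation}
\tilde\Phi=\tilde\beta^2-D\tilde\beta-2\tilde k\tilde\beta\,,\qquad\tilde\beta=\frac{DW}{2(W+\tilde c)}\,.
\end{equation}
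On the other hand, $u=F+G$ satisfies $D^2u=(k^2+AB+DW)\,u$. By (\ref{AB}) this potential is $U_{p,j}$ with $p=\mu-1$ and $j=\eta/b^2+1$. Hence $u$ has exactly $\lceil N\rceil-1$ zeros in $(0,b)$.

Let $\vartheta$ be the Pr\"ufer angle of $(F,G)$. Its horizon value is given by (\ref{thetab}) with $k$, $\mu\zeta$, $\eta\zeta/z$ replaced by $\tilde k$, $W$, $\tilde c$. Because $\tilde c>|\tilde k|$, this value lies in $(-\frac{3\pi}4,-\frac\pi4)$. At a zero of $u$ we have $D\vartheta=\tilde c-\tilde k>0$, and at a zero of $G$ we have $D\vartheta=W+\tilde c$.

Counted from the horizon, the $i$th zero of $u$ therefore has $\vartheta=-i\pi-\frac\pi4$, and the $i$th zero of $G$ in $(1,b)$ has $\vartheta=-i\pi$. So $u$ has at least $\tilde Z-1$ zeros. If $\tilde c=c$, then $W+\tilde c<0$ for $z<1$. The angle then cannot fall below $-(\tilde Z+1)\pi$ anywhere in $(0,b)$, and $u$ has at most $\tilde Z$ zeros. Thus
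\begin{equation}
\tilde Z<N+1\quad\mbox{for every }\tilde c\ge c\,,\qquad\tilde Z\ge N-1\quad\mbox{for }\tilde c=c\,.
\label{Ztilde}
\end{equation}

\medskip
{\it The lower bound.} Take $\tilde c=c$ and $\tilde k=-|k|$. Define
\begin{equation}
\tau=\left(\frac{z-1}{z+1}\right)^{1/4},\qquad\delta=D\ln\tau=\frac{s}{2\zeta^2}-\frac12\,.
\label{tau}
\end{equation}
On $(1,b)$ the function $\delta$ is positive and decreasing. Since $W+c=B\tau^2$, we have $\tilde\beta=\beta+\delta$, and
\[
\tilde\Phi-\Phi=2\beta\,(k+|k|)+\delta\,(\delta+2\beta+2|k|)-D\delta>0\,.
\]
Sturm's theorem gives $Z\ge\tilde Z\ge N-1$.

\medskip
{\it The upper bound for $k\le16$.} Put $x=z-1$. Since $b^2\le\frac32$, we have $x<\frac9{40}$. Write $\beta=Y\phi$, so that
\[
\phi=\frac1{4x}-\psi\,,\qquad\psi=\frac12\left[\frac1z-\frac1{2(z+1)}-\frac1{z+\eta/\mu}\right].
\]
From $\eta>\mu$ and $1<z<2$ we get $0<\psi\le\frac38$ and $d\psi/dz>-\frac12$. Hence $\frac{10}9-\frac38<\phi<1/(4x)$. In particular $\phi^2>\frac12$, and
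\[
\phi^2-\frac{d\phi}{dz}=\frac1{4x^2}+\phi^2+\frac{d\psi}{dz}>\frac1{4x^2}\,.
\]
Now $\Phi/Y=Y(\phi^2-d\phi/dz)-2(k-z)\phi$. This is positive where $k\le z$. Where $k>z$, we use $Y=s-2x-x^2$ and $k<\mu s$ to obtain
\begin{equation}
\frac\Phi Y\ge\frac{Y}{4x^2}-\frac{k-z}{2x}=\frac s{4x^2}-\frac k{2x}+\frac14>-\frac{k^2}{4s}>-\frac{k\mu}4\,.
\label{Phi}
\end{equation}
For $k\le16$ it follows that $\Phi\ge-4\mu Y$ throughout $(1,b)$. By (\ref{AB}), $U\ge U_{p,j}$ with $p=\mu+\frac32$ and $j=\eta/b^2+\frac12$. Therefore $Z\le\lceil N+\frac12\rceil<N+\frac32$.

\medskip
{\it The upper bound for $k>16$.} Here we use the freedom in (\ref{aux}). Choose $\tilde k>k$ so that
\begin{equation}
(\tilde c-c)\,\Lambda=s\,(\mu+\eta)\,,\qquad\Lambda=\tilde k-b^2\,.
\label{choice}
\end{equation}
This is possible because the left side grows from $0$ to $\infty$ with $\tilde k$. We shall show that $\tilde\Phi\le\Phi$.

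First, $\Lambda\ge k-1$. Indeed, $\tilde k^2-k^2=\tilde c^2-c^2$ and $\tilde k+k<\tilde c+c$ give $\tilde k-k>\tilde c-c$. If $\Lambda$ were less than $k-1$, it would be less than $\mu+\eta$. Then (\ref{choice}) would give $\tilde k-k>s$, that is, $\Lambda>k-1$, a contradiction.

Thus $\Lambda>15$, and the first inequality in (\ref{Phi}) yields
\begin{equation}
-\Phi\le2\Lambda v-4v^2\le\frac{\Lambda^2}4\,,\qquad v=\frac Y{4x}\,.
\label{one}
\end{equation}
Next, $\tilde\beta^2-D\tilde\beta=3\tilde\beta^2-\tilde\beta\,D^2W/DW$, and
\[
-\frac{D^2W}{DW}=2z+\frac{2Y\eta}{z(\mu z^2+\eta)}\le2z+\frac{2Y}z\le2b^2\,.
\]
Consequently,
\begin{equation}
-\tilde\Phi\ge P(\tilde\beta)\,,\qquad P(\tilde\beta)=2\Lambda\tilde\beta-3\tilde\beta^2\,.
\label{two}
\end{equation}

To estimate $\tilde\beta$, note that $W+\tilde c=x(\mu+\eta/z)+s(\mu+\eta)/\Lambda$. The derivative $W'=\mu+\eta/z^2$ obeys $\mu+\eta/z\le zW'$ and $W'\le\mu+\eta\le z^2W'$. Therefore
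\begin{equation}
\frac{Y}{2\,(zx+z^2s/\Lambda)}\le\tilde\beta\le\frac\Lambda2\,.
\label{three}
\end{equation}
Let $q=z^2/(2-z)$, which is less than $2$. If $x\ge qs/\Lambda$, then (\ref{three}) gives $\tilde\beta\ge v$. If $x<qs/\Lambda$, then $x<\frac1{15}$, whence $q<1.22$ and $Y/s=1-x(1+z)/s>0.83$. In that case (\ref{three}) gives
\[
\tilde\beta>\frac{Y\Lambda}{4qs}>\frac{0.83}{4.88}\,\Lambda>\frac\Lambda6\,.
\]

So at each point either $\Lambda/6\le\tilde\beta\le\Lambda/2$ or $v\le\tilde\beta<\Lambda/6$. In the first case $P(\tilde\beta)\ge\Lambda^2/4$. In the second, $P(\tilde\beta)\ge P(v)\ge2\Lambda v-4v^2$, since $P$ increases on $[0,\Lambda/3]$. In both cases (\ref{one}) and (\ref{two}) give $\tilde\Phi\le\Phi$. Hence $Z\le\tilde Z<N+1$, and (\ref{ZN}) is proved.

\medskip
Since $N<\mu/2$, the number $Z$ is bounded. Combining (\ref{ZN}) with (\ref{Zn}) and (\ref{gap}), we obtain the second result.

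\smallskip
{\it Each channel has finitely many levels. Under the bag condition all of them obey Eq.~(\ref{main}). For any other $\alpha$, all nonzero levels except possibly the lowest of each sign obey the same equation with $-1\le\gamma_n<\frac52$.}

\section{Existence of bound states and the size of the cavity}
\label{size}

Let $n_\kappa$ be the number of positive levels with $\nu>\frac12$ under the bag condition. It vanishes for $|k|\ge\mu s$. In the range (\ref{range}),
\[
\frac{dN}{d\eta}=\frac{s\eta-2b^2\nu}{4b^4\nu}>0\,,
\]
because $2b^2\nu<\mu b^2-\eta<s\eta$. Thus $N$ increases from $0$ at $\eta=\mu+|k|$ to the value
\begin{equation}
N_c=\frac12\left(\mu-\frac1b\sqrt{\mu^2+\frac{k^2}s}\right)
=\frac L2\left(m-\frac1b\sqrt{m^2+\frac{\kappa^2}{r_*^2}}\right)
\end{equation}
at $\eta=\eta_c$. Note that $N_c>0$ exactly when $|k|<\mu s$. Equation (\ref{main}) now gives $n_\kappa<N_c+\frac52$.

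For a lower bound, suppose first that $\nu=\frac12$ at some $\bar\eta$ in the range (\ref{range}). Then $N(\bar\eta)\ge N_c-\frac12$. By (\ref{Ztheta}), at least $Z(\bar\eta)$ levels lie in $(0,\bar\eta)$, so (\ref{ZN}) gives $n_\kappa\ge N_c-\frac32$. If there is no such $\bar\eta$, then $\nu\le\frac12$ at $\eta=\mu+|k|$. Since $N=0$ there, $N_c<\frac12$, and the same bound is trivial. Finally, the monotonicity of $\theta(1)$ shows that a change of $\alpha$ changes the count by at most one.

\smallskip
{\it Whenever $N_c>0$,
\begin{equation}
N_c-\frac32\le n_\kappa<N_c+\frac52\,.
\label{count}
\end{equation}
In particular, under the bag condition some positive charge is bound in the channel $\kappa$ if
\begin{equation}
(b-1)\,mL>3b+\frac{|\kappa|L}{r_*}\,.
\label{exist}
\end{equation}
With $5b$ in place of $3b$, this is true for every boundary condition.}
\smallskip

Under the bag condition, the number of bound states of all charges and angular numbers is the finite sum
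\begin{equation}
{\cal A}=2\sum_\kappa\left(\kappa^2-\frac14\right)n_\kappa\,,
\label{Adef}
\end{equation}
where the factor $2$ accounts for the sign of $e$. Equivalently, ${\cal A}$ is the number of orbitals of the Hamiltonians (\ref{K}) in the windows (\ref{window}).

Fix $\mu\ge17$ and let $r_*/L\to\infty$. Then $s\to\frac12$, and the spacing $L/\ell$ of the values of $k$ tends to zero. The number $n_\kappa$ is a function $n(k,s)$, and all our estimates hold for real $k\ne0$ and for $s=\frac12$ as well.

For $s$ near $\frac12$, the quantity $\bar\eta^2=b^2[\mu^2+(k^2-b^2)/s]$ is positive for all real $k$. Let $\Theta(k,s)$ be the value of $\theta(1)$ at $\eta=\bar\eta$. It is continuous in $(k,s)$ and analytic in $k$, and $n(k,s)$ is locally constant wherever $\Theta\notin\frac\pi4+\pi{\mathbb Z}$. By (\ref{gap}), $\Theta(k,\frac12)$ avoids these values for $|k|\ge\mu/2$. By analyticity it takes them at only finitely many $k$. Moreover, $n$ is bounded and vanishes for $|k|\ge\mu/2$. The Riemann sum (\ref{Adef}) therefore converges:
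\begin{equation}
\lim_{r_*/L\to\infty}\frac{L^3{\cal A}}{r_*^3}=2^{5/2}\int_{-\mu/2}^{\mu/2}k^2\,n\!\left(k,\tfrac12\right)dk\equiv\frac{L^3}{R_0^3}\,.
\label{limit}
\end{equation}
The limit is positive, because for $\mu\ge17$ we have $N_c>\frac32$ near $k=0$.

To bound it, insert (\ref{count}) and use $2^{5/2}\int k^2dk=\sqrt2\,\mu^3/3$ and $2^{5/2}\int k^2N_c\,dk=C\mu^4$, where
\begin{equation}
C=2\int_0^{1/\sqrt2}u^2\left[1-\sqrt{\tfrac23\,(1+u^2)}\right]du
=\frac{\ln(2+\sqrt3)}{4\sqrt6}-\frac{\sqrt2}{12}\approx0.01656\,.
\end{equation}
This gives the third result.

\smallskip
{\it For every fixed $mL\ge17$ the liquid drop law (\ref{drop}) holds, and}
\begin{equation}
C\,m^4L-\frac{\sqrt2}{2}\,m^3\le\frac1{R_0^3}\le C\,m^4L+\frac{5\sqrt2}6\,m^3\,.
\label{R0}
\end{equation}

\section{Discussion and outlook}
\label{discussion}

The inequality of \cite{KPV18}, taken strictly, says that the decaying solution is normalizable. That solution satisfies (\ref{bc}) for exactly one $\alpha$ modulo $\pi$. The inequality thus guarantees binding only if the boundary condition is tuned to the particle. Once the boundary condition is fixed, the inequality admits a whole interval of charges, of which only finitely many are bound. It also holds for all large $|\kappa|$, where by (\ref{necessary}) the bag condition admits no bound state at all.

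The cosmological constant is essential for these states. At fixed $m$ and $r_*$ the depth $m(b-1)$ of the well tends to zero as $L\to\infty$, and the first condition (\ref{necessary}) eventually fails in every channel. At finite $L$, Eq.~(\ref{exist}) shows that the AdS${}_5$ counterpart of the eigenvalue allowed by \cite{KTT} does occur. Since each channel has finitely many levels, they cannot be matched one-to-one with an infinite tower of levels in a growing potential.

Several of our tools have counterparts outside the horizon. The exponent $\nu$ governs holographic Fermi surfaces, whose positions were estimated by the WKB method in \cite{FLMV} and \cite{HR}. Ren \cite{Ren} solved the scalar equation exactly at zero frequency outside the planar extremal AdS${}_5$ hole. Gubser and Ren \cite{GR} did so for a massless fermion outside a dilatonic hole. The passage from (\ref{aux}) to the equation for $u$ is the usual factorization of supersymmetric quantum mechanics \cite{CKS}. The new step is the two-sided comparison of Sec.~\ref{nodes}. It controls the massive, minimally coupled fermion, for which we know no exact solution, without a semiclassical limit.

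The auxiliary system also applies to rotating holes. Their Dirac equation separates when Wu's Pauli term \cite{Wu} is added, and the radial equations were studied near the extremal horizon in \cite{KPV23}. Set $L=1$, and take an extremal hole and the energy selected in that paper. The horizon polynomial is again $\Delta=(r_*^2-r^2)^2(r^2+\ell^2)$, with $\ell$ now depending on the rotation. After removing a factor $\Delta^{-1/4}$ and forming real combinations, Eqs.~(42)--(45) of \cite{KPV23} become (\ref{system}) with
\[
k\to\frac s{2\zeta^2}-\frac\lambda\ell\,,\qquad
A,\,B\to\zeta\left(m\pm\frac E{\ell z}\right)-\frac{J\,(z\pm1)}{\ell^2z\zeta}\,.
\]
Here $\lambda$ is the separation constant and $J$ is a linear combination of $E$ and the azimuthal numbers. By (\ref{tau}), the substitution $f=F/\tau$, $g=\tau G$ turns these equations into (\ref{aux}) with
\[
W=mz-\frac{E\ell+J}{\ell^2z}\,,\qquad\tilde c=m-\frac E\ell\,,\qquad\tilde k=\frac12-\frac\lambda\ell\,.
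\]
They thus reduce to the P\"oschl--Teller equation on the whole interval. We have not treated the boundary value problem for rotating holes, in which $\lambda$ depends on $E$.

Our results concern a test particle on a fixed background, and they do not prove a duality with QCD. Different levels of ${\cal K}_\kappa$ correspond to different charges of the bulk particle, so ${\cal A}$ is not the number of states of a single species. Reading ${\cal A}$ as a mass number and $r_*$ as a nuclear radius remains part of the conjectured dictionary. The exponent $\frac13$ in (\ref{drop}) has a simple origin: the number of radial levels saturates, while the number of angular states grows as the volume of the three-dimensional horizon.

\section{Conclusion}
\label{conclusion}

The resemblance of effective potentials noted in \cite{KPV18} can be replaced by an identity of eigenvalue problems. The bound states of a Dirac particle inside an extremal Reissner--Nordstr{\o}m black hole in AdS${}_5$ are exactly the eigenstates of the Hamiltonian (\ref{K}) in the window (\ref{window}). A non-extremal hole has none.

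Under the bag condition these states exist when (\ref{exist}) holds, and they are absent when (\ref{necessary}) fails. Their charges obey Eq.~(\ref{main}), and their number in each channel obeys (\ref{count}), with errors bounded uniformly in all parameters. For a large hole their total number is proportional to $r_*^3$, with the coefficient bounded by (\ref{R0}).

\end{document}
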